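# A linear recurrence proof of the Johansson–Molloy theorem for DP-coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every triangle-free graph of maximum degree $\Delta$ has DP-chromatic number at most $(1+o(1))\Delta/\ln\Delta$. The numbers of colorings of $G$, $G-v$ and the graphs $G-v-u$, for $u\in N(v)$, satisfy a linear inequality, and the theorem follows from it by a two-line induction. The proof uses no local lemma, no tail bound, and no division of the neighbors into those with short and long lists. Its only analytic input is $e^x\ge 1+x$.

## 1. Introduction

All graphs are finite and simple. A *$k$-fold cover* of a graph $G$ consists of pairwise disjoint lists $L(v)$, $v\in V(G)$, of $k$ colors each, together with a matching between $L(u)$ and $L(v)$ for each edge $uv$. The matchings need not be perfect. Two matched colors are said to *conflict*. A *coloring* chooses one color from each list so that no two chosen colors conflict.

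The *DP-chromatic number* $\chi_{DP}(G)$, introduced by Dvořák and Postle [4], is the least $k$ such that every $k$-fold cover of $G$ has a coloring. It is at least the list chromatic number, and hence at least the chromatic number.

**Theorem 1** (Bernshteyn [1]). *Every triangle-free graph $G$ of maximum degree $\Delta$ satisfies*
$$\chi_{DP}(G)\le (1+o(1))\frac{\Delta}{\ln\Delta},$$
*where $o(1)$ is a function of $\Delta$ that tends to $0$ as $\Delta\to\infty$.*

### Previous proofs

Johansson [6] proved the bound $O(\Delta/\ln\Delta)$ for list coloring, and Molloy [9] obtained the constant $1$ using entropy compression. Bernshteyn [1] proved Theorem 1 using the lopsided Lovász Local Lemma, Chernoff bounds for negatively correlated variables, and a separate step that completes a partial coloring.

Hurley and Pirot [5] found a much shorter first-moment proof based on Rosenfeld's counting method [10]. They present it for list coloring of locally sparse graphs and note that it adapts to DP-coloring. Martinsson [8] simplified it for ordinary coloring of triangle-free graphs. This Hurley–Pirot–Martinsson argument is the simplest earlier proof that I know. Independently, Bernshteyn, Brazelton, Cao and Kang [2] used Rosenfeld's method to reprove Theorem 1 with a lower bound on the number of colorings.

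### What is new

Fix a $k$-fold cover of $G$. For an induced subgraph $F$ of $G$, let $Z(F)$ be the number of colorings of $F$ with the restricted cover. The graph with no vertices has one coloring.

The new ingredient is the following inequality. It holds for every $k$, and its proof uses no induction hypothesis.

**Lemma 2.** *Let $G$ be a triangle-free graph with a $k$-fold cover, let $a\ge0$ be real, and let $v$ be a vertex of degree at most $ak$. Then*
$$e^{a}\,Z(G)\ \ge\ k\,Z(G-v)-(1+a)\sum_{u\in N(v)}Z(G-v-u).\tag{1}$$

It yields an explicit form of Theorem 1.

**Theorem 3.** *Let $a>0$ be real and let $k\ge 4a(1+a)e^{a}$ be an integer. Every triangle-free graph $G$ of maximum degree at most $ak$ satisfies $\chi_{DP}(G)\le k$.*

Section 2 contains the entire proof. Section 3 compares it with the earlier argument, and Section 4 records two by-products.

Three ideas are borrowed. Fixing the coloring outside a neighborhood and recoloring the neighbors independently comes from Molloy [9]. The inductive claim $Z(F)\ge\ell Z(F-v)$ is Rosenfeld's method [10], as used by Hurley and Pirot [5]. Replacing an exponential by a tangent line is a standard device, familiar in this area from local occupancy arguments such as [3].

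## 2. The proof

We first note that for $a\ge0$ and $p_1,\dots,p_d\in[0,1]$,
$$e^{a}\prod_i(1-p_i)\ \ge\ 1+a-\sum_i p_i-(1+a)\sum_i p_i^2.\tag{2}$$
Indeed, put $s=\sum_i p_i$ and $P=\prod_i(1-p_i^2)\ge0$. Using $e^x\ge1+x$ twice,
$$e^{a}\prod_i(1-p_i)\ =\ e^{a-s}\prod_i e^{p_i}(1-p_i)\ \ge\ e^{a-s}P\ \ge\ (1+a)P-sP.$$
This gives (2), because $1-\sum_i p_i^2\le P\le1$.

**Proof of Lemma 2.** Fix a coloring $g$ of $G-v-N(v)$, and let $Z_g$ count only the colorings that extend $g$. It suffices to prove (1) for $Z_g$ and then sum over $g$.

For $u\in N(v)$, let $A_u$ be the set of colors in $L(u)$ that conflict with no color chosen by $g$. Since $G$ is triangle-free, $N(v)$ spans no edges, so
$$Z_g(G-v)=T:=\prod_{u\in N(v)}|A_u|.$$
If $T=0$, the right side of (1) for $Z_g$ is at most $0$ and we are done. Otherwise, for $c\in L(v)$, let $p_{uc}$ be the fraction of the colors in $A_u$ that conflict with $c$. Then
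$$Z_g(G-v-u)=\frac{T}{|A_u|},\qquad Z_g(G)=T\sum_{c\in L(v)}\ \prod_{u\in N(v)}(1-p_{uc}).$$

The conflicts between $L(u)$ and $L(v)$ form a matching, so $\sum_c p_{uc}\le1$ and $p_{uc}\le 1/|A_u|$. Hence also $\sum_c p_{uc}^2\le 1/|A_u|$. Summing (2) over the $k$ colors $c\in L(v)$ gives
$$\frac{e^{a}Z_g(G)}{T}\ \ge\ (1+a)k-\deg(v)-(1+a)\sum_{u\in N(v)}\frac1{|A_u|}.$$
Since $(1+a)k-\deg(v)\ge k$, multiplying by $T$ gives (1) for $Z_g$. ∎

**Proof of Theorem 3.** Fix a $k$-fold cover of $G$ and put $\ell=ke^{-a}/2$, so that $\ell\ge 2a(1+a)$. We show by induction on $|V(F)|$ that
$$Z(F)\ge\ell\,Z(F-v)\quad\text{for every induced subgraph $F$ of $G$ and every $v\in V(F)$.}\tag{3}$$
The vertex $v$ has at most $ak$ neighbors $u$ in $F$, and none in the base case $|V(F)|=1$. Each satisfies $Z(F-v-u)\le Z(F-v)/\ell$ by induction. So Lemma 2, applied to $F$, gives
$$e^{a}Z(F)\ \ge\ \Big(k-\frac{(1+a)ak}{\ell}\Big)Z(F-v)\ \ge\ \frac k2\,Z(F-v),$$
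which is (3). Therefore $Z(G)\ge\ell^{|V(G)|}>0$. ∎

**Proof of Theorem 1.** For $\Delta\ge2000$, define $a$ by $e^a=\Delta/(4\ln^3\Delta)$. Then $0<a\le\ln\Delta-1$. With $k=\lceil\Delta/a\rceil$ we have
$$4a^2(1+a)e^a\ \le\ \Delta\ \le\ ak,$$
so both hypotheses of Theorem 3 hold. Thus
$$\chi_{DP}(G)\ \le\ \left\lceil\frac{\Delta}{\ln\Delta-3\ln\ln\Delta-\ln4}\right\rceil\ =\ (1+o(1))\frac{\Delta}{\ln\Delta}.\qquad ∎$$

## 3. Comparison with the earlier counting proof

The proofs in [5, 8] also establish a claim of the form (3), and they also have to bound $\sum_c\prod_u(1-p_{uc})$ from below. They use the AM–GM inequality, or equivalently convexity, which produces the factors $(1-1/|A_u|)^{|A_u|}$. Such a factor is close to $1/e$ only when $A_u$ is large, and it vanishes when $|A_u|=1$. To handle this, they take a uniformly random coloring of $G-v$ and proceed in five steps.

1. Choose a threshold $t$, and use the induction hypothesis to show that $\Pr(|A_u|\le t)\le t/\ell$.
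2. Bound the number of neighbors below the threshold, in expectation [5] or by Markov's inequality [8].
3. Having conditioned on the coloring outside the neighborhood, condition further on the colors of those neighbors, and delete the colors they block from $L(v)$.
4. Apply the convexity estimate to the remaining neighbors and the remaining random set of colors.
5. Remove the conditioning, by Jensen's inequality for a function of the form $xe^{-b/x}$ [5] or by a high-probability argument [8].

Martinsson also uses negative correlation and Chebyshev's inequality, but he points out that these can be omitted, so they are not counted here.

Our proof replaces all five steps by summing (2) over the colors of $v$, and it treats all neighbors alike. This works because the error charged to a neighbor $u$ is a constant multiple of $T/|A_u|$, and **$T/|A_u|$ is exactly the number of extensions of $g$ to $G-v-u$**. The distribution of $|A_u|$ therefore never has to be studied. There is no threshold to choose and no second conditioning, and no asymptotic estimate appears before the last line.

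## 4. Two by-products

Neither result is needed for Theorem 1.

Kang and Rosenfeld [7] tuned the Hurley–Pirot method to prove $\chi(G)\le\lceil(\Delta+1)/2\rceil+1$ for triangle-free graphs with $\Delta\ge524$, together with a list version. This bound is the triangle-free case of Reed's conjecture. Theorem 3 gives a smaller degree threshold directly.

**Corollary 4.** *Every triangle-free graph $G$ of maximum degree $\Delta\ge355$ satisfies $\chi_{DP}(G)\le\lceil\Delta/2\rceil$.*

*Proof.* Apply Theorem 3 with $a=2$ and $k=\lceil\Delta/2\rceil\ge178>24e^2$. ∎

The recurrence also counts colorings.

**Corollary 5.** *Under the hypotheses of Theorem 3, suppose $G$ has $n$ vertices and $m$ edges, and put $\delta=2a(1+a)e^a/k$. Then every $k$-fold cover of $G$ satisfies*
$$Z(G)\ \ge\ e^{-m/k}\big((1-\delta)k\big)^n\ \ge\ \Big(1-\frac1k\Big)^m\big((1-\delta)k\big)^n.$$

*Proof.* Note that $\delta=a(1+a)/\ell\le1/2$, with $\ell$ as in (3). Order the vertices $v_1,\dots,v_n$. Let $G_i$ be the subgraph induced by the first $i$ of them, and let $d_i\le ak$ be the degree of $v_i$ in $G_i$. Apply Lemma 2 to $G_i$ and $v_i$ with $d_i/k$ in place of $a$, and then use (3):
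$$e^{d_i/k}Z(G_i)\ \ge\ \Big(k-\frac{(1+d_i/k)\,d_i}{\ell}\Big)Z(G_{i-1})\ \ge\ (1-\delta)k\,Z(G_{i-1}).$$
Multiply over $i$ and use $\sum_i d_i=m$. ∎

For fixed $\varepsilon>0$ and $k\ge(1+\varepsilon)\Delta/\ln\Delta$, taking $a=\Delta/k$ gives $\delta=o(1)$ as $\Delta\to\infty$. So Corollary 5 recovers the bound $(1-1/k)^m((1-o(1))k)^n$ of [2]. Their explicit error term, $4e^{\Delta/k}/k$, is smaller than ours when $k<\Delta$.
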